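\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}

\title{Local minimizers for the critical NLS energy on metric graphs:\\ classification of the graphs and optimal range of masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local minimizers with prescribed mass of the mass-critical NLS energy on a non-compact metric graph $\cG$. Pierotti, Soave and Verzini proved that, under two structural assumptions on $\cG$, they exist for all masses slightly below the critical mass $\mu_\cG$. We show that, on an arbitrary graph, this happens if and only if some positive solution has mass less than $\mu_\cG$. Among graphs with a terminal point or with at least two half-lines, the only exceptions are the star graphs and the line with one loop. For the other graphs, we determine exactly when the answer depends on the lengths of the edges. If $\cG$ has a terminal point or a single half-line, we also find the whole set of masses below $\mu_\cG$ that admit a local minimizer. The main tool is that every positive solution with mass not exceeding that of the half-soliton is non-degenerate and has Morse index one.
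\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35R02; 35Q55; 81Q35; 49J40.}

\section{Introduction}

In this paper $\cG$ is a connected non-compact metric graph with finitely many edges, and $K$ is its compact core. Loops count twice in the degree of a vertex, and vertices of degree $2$ are suppressed unless $\cG=\R$. For real-valued functions on $\cG$ we consider the energy
\[
E(u,\cG)=\frac12\int_\cG|u'|^2-\frac16\int_\cG|u|^6
\qquad\text{on}\qquad
H^1_\mu(\cG):=\Big\{u\in H^1(\cG):\ \int_\cG u^2=\mu\Big\}.
\]
A \emph{local minimizer of mass $\mu$} is a local minimizer of $E$ on $H^1_\mu(\cG)$ for the $H^1$ topology. Like every constrained critical point, it solves
\begin{equation}\label{eq:NLS}
u''+u^5=\lambda u
\end{equation}
on the edges for some $\lambda\in\R$, with Kirchhoff conditions at the vertices. A \emph{positive solution} is a positive $H^1$ solution of this problem, for any $\lambda$. On each half-line it satisfies $|u'|^2=\lambda u^2-u^6/3$. Hence $\lambda>0$, and there $u$ is a piece of a soliton. Every soliton on $\R$ has mass $\mu_\R=\pi\sqrt3/2$, and we set $\mu_{\R^+}=\mu_\R/2$.

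Global minimizers, or ground states, were studied by Adami, Serra and Tilli \cite{AST2}. The critical mass $\mu_\cG\in[\mu_{\R^+},\mu_\R]$ is the largest number such that
\begin{equation}\label{eq:GN}
\|u\|_6^6\le \frac{3}{\mu_\cG^2}\,\|u\|_2^4\,\|u'\|_2^2\qquad\forall u\in H^1(\cG),
\end{equation}
and no ground state has mass $\mu<\mu_\cG$. Pierotti, Soave and Verzini \cite[Thm.~1.1]{PSV} proved that local minimizers nevertheless exist for all $\mu$ in some interval $(\bar\mu,\mu_\cG)$, under two assumptions. The first is that $\cG$ has at least two half-lines and a bounded edge. The second is that deleting any one half-line leaves the critical mass unchanged.

Our aim is to decide for which graphs this conclusion holds, and to find the best $\bar\mu$. Both answers involve the number
\[
\mu_*(\cG):=\inf\Big\{\int_\cG u^2:\ u\text{ is a positive solution}\Big\}\qquad(\inf\emptyset=+\infty).
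\]
A \emph{star graph} consists of $N\ge1$ half-lines with a common origin. The \emph{single bubble} consists of two half-lines and one loop at the same vertex. A \emph{bridge} is a bounded edge whose removal disconnects $\cG$. We can now state the main result.

\begin{theorem}\label{thm:main}
For every $\cG$ the following properties are equivalent:
\begin{itemize}
\item[(a)] there is $\bar\mu\in(0,\mu_\cG)$ such that a local minimizer of mass $\mu$ exists for every $\mu\in(\bar\mu,\mu_\cG)$;
\item[(b)] a local minimizer of mass $\mu$ exists for some $\mu<\mu_\cG$;
\item[(c)] $\mu_*(\cG)<\mu_\cG$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(i)] If $\cG$ has a terminal point or at least two half-lines, they hold if and only if $\cG$ is neither a star graph nor the single bubble.
\item[(ii)] Let $\cG$ have exactly one half-line and no terminal point. If $\cG$ has no bridge, they fail. If $\cG$ has a bridge, they hold for a suitable choice of the lengths of the edges, and they fail whenever the total length of the bridges is at most $1/100$ of the length of the shortest cycle.
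\end{itemize}
\end{theorem}

Below the mass of the half-soliton we obtain the whole range of masses.

\begin{theorem}\label{thm:range}
For every $\cG$ and every $\mu\in(0,\mu_{\R^+})$, a local minimizer of mass $\mu$ exists if and only if $\mu>\mu_*(\cG)$. In that case there is a strict one.
\end{theorem}

The threshold $\mu_*$ obeys sharp universal bounds.

\begin{proposition}\label{prop:lower}
One has $\mu_*(\cG)\ge\frac23\mu_{\R^+}$ for every $\cG$, and $\mu_*(\cG)\ge\frac23\mu_\R$ if $\cG$ admits a cycle covering. Both constants are optimal.
\end{proposition}

Let us compare these statements with \cite{PSV} along the four cases of \cite[Thms.~3.1--3.4]{AST2}. In each case we first recall the facts from \cite{AST2} that we shall use.
\begin{enumerate}
\item \emph{$\cG$ has a terminal point,} that is, a vertex of degree $1$. Then $\mu_\cG=\mu_{\R^+}$. In \cite{PSV} two half-lines are required. We find that, for every $\cG\ne\R^+$, the masses below $\mu_\cG$ with a local minimizer form exactly the non-empty interval $(\mu_*(\cG),\mu_\cG)$.
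\item \emph{$\cG$ admits a cycle covering,} where a path joining two distinct points at infinity also counts as a cycle. Then $\mu_\cG=\mu_\R$. We remove the assumption on the deletion of a half-line, which excludes, among others, all such graphs with exactly two half-lines.
\item \emph{$\cG$ has exactly one half-line and no terminal point.} Then $\mu_\cG=\mu_{\R^+}$. This case is not covered by \cite{PSV}. The range is again exactly $(\mu_*(\cG),\mu_\cG)$, but now it may be empty.
\item \emph{All the other graphs.} If $\mu_\cG<\mu_\R$, there is a ground state of mass $\mu_\cG$, and its energy is zero. As observed in \cite{PSV}, the theorem proved there does not apply when $\mu_\cG<\mu_\R$. We obtain (a) for every graph in this class.
\end{enumerate}
One question is left open. In cases 2 and 4 we do not know whether \emph{every} mass $\mu\ge\mu_{\R^+}$ in $(\mu_*(\cG),\mu_\cG)$ admits a local minimizer.

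Positive solutions have been analysed in detail on particular graphs: see \cite{NP} for the tadpole, and \cite{ACT1,ACT2} for the $\mathcal T$-graph and for single-knot graphs. Local minimizers for a localized critical nonlinearity are found in \cite{Li}. For subcritical powers and large masses, every bounded edge carries a local minimizer \cite{AST10}. Proposition \ref{prop:edge} below is a critical counterpart of that result. The special role played in it by loops attached to at most two other edges already appears in the cubic asymptotics of \cite{BMP}.

The strategy consists of three steps.

\textbf{Step 1: mass as a coordinate.} If lengths are measured by $\sqrt3\,u^2dx$, the graph becomes compact and $u^3$ satisfies a linear differential inequality. A comparison argument in the style of Talenti \cite{Tal} then gives the lower bounds on the mass. In this coordinate, Proposition \ref{prop:lower} is essentially the eigenvalue inequality of Nicaise \cite{Nic}, together with its improvement for doubly connected graphs \cite{BL}.

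\textbf{Step 2: energy barriers.} Following \cite{PSV,AST10}, we minimize under a second constraint and show that it is not active. Our barriers come from the degrees of the endpoints of a single edge, or from the gap $\mu_\R-\mu_\cG$.

\textbf{Step 3: non-degeneracy and continuation.} We prove that, on any graph, every positive solution of mass at most $\mu_{\R^+}$ is non-degenerate with Morse index one. This is the hardest part. A solution of smaller mass therefore lies on a curve along which all larger masses below $\mu_{\R^+}$ are reached, and the classical slope argument of \cite{Sha,GSS} produces the minimizers.

Sections \ref{sec:mass} and \ref{sec:cpt} contain Steps 1 and 2. Non-degeneracy is proved in Section \ref{sec:nondeg}, and the two theorems in Section \ref{sec:proofs}. Appendix \ref{app} collects facts on a model equation and some numerical inequalities, which can be checked with a pocket calculator.

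\section{Lower bounds on the mass of positive solutions}\label{sec:mass}

For a solution $u$ of \eqref{eq:NLS}, let $Q_u(\psi):=\int_\cG|\psi'|^2+(\lambda-5u^4)\psi^2$.

\begin{lemma}\label{lem:sign}
Up to its sign, a local minimizer is a positive solution.
\end{lemma}

\begin{proof}
By minimality, $Q_u(\psi)\ge0$ whenever $\int u\psi=0$. Since $Q_u(u^\pm)=-4\int(u^\pm)^6$, this fails for a combination of $u^+$ and $u^-$ unless one of them vanishes. So let $u\ge0$. At a zero of $u$ all the outgoing derivatives would vanish. Uniqueness for the Cauchy problem and connectedness would then give $u\equiv0$.
\end{proof}

\begin{lemma}\label{lem:star}
On the star graph with $N$ half-lines, every positive solution has mass $N\mu_{\R^+}$. On the single bubble, every positive solution has mass at least $\mu_\R$. In both cases $\mu_*(\cG)\ge\mu_\cG$.
\end{lemma}

\begin{proof}
The outgoing derivatives along the half-lines at the vertex have a common modulus $p$. On a star graph, either $p=0$ and each half-line carries a half-soliton, or by the Kirchhoff condition the half-lines can be paired into whole solitons.

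On the single bubble, the two half-lines already carry mass at least $\mu_\R$ unless both derivatives equal $-p<0$. In that case the two outgoing derivatives along the loop have sum $2p$. They have equal modulus, because $|u'|^2-\lambda u^2+u^6/3$ is constant on the loop. So both equal $p$, the loop carries the missing part of the soliton, and the mass is $\mu_\R$.
\end{proof}

\subsection{The mass coordinate}

Let $u$ be a positive solution of mass $\mu$. We give the edges the new length element $ds=\sqrt3\,u^2dx$. This produces a compact metric graph $\Gamma$ of total length $|\Gamma|=\sqrt3\,\mu$, in which each half-line becomes a bounded edge terminating at a new point, called an \emph{end}. The mass $\mu_{\R^+}$ corresponds to $|\Gamma|=3\pi/4$. Lengths and integrals on $\Gamma$ refer to $ds$, and a dot denotes $d/ds$.

The function $\sigma:=u^3$ is continuous on $\Gamma$ and vanishes exactly at the ends. Since $\dot\sigma=\sqrt3\,u'$, it satisfies the Kirchhoff conditions at the other vertices, and $\ddot\sigma+\sigma=\lambda\sigma^{-1/3}$. Therefore
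\begin{equation}\label{eq:sub}
\ddot\sigma+k^2\sigma\ge0,\qquad k^2:=1-\lambda(\max\sigma)^{-4/3}\in(0,1),
\end{equation}
where $k^2>0$ because $\lambda\mu<\int u^6\le\mu\max u^4$. Each edge splits into finitely many intervals on which $\sigma$ is strictly monotone or constant.

A \emph{cap of level $t\ge0$} is a non-empty union $A$ of connected components of $\{\sigma>t\}$. Let $\sigma^*$ be the decreasing rearrangement of $\sigma|_A$ on $[0,|A|]$. It is continuous, it is $C^1$ outside a finite set, and $\sigma^*(|A|)=t$. Put $Y(y)=\int_0^y\sigma^*$, and let $N(y)$ be the number of points of $A$ where $\sigma=\sigma^*(y)$. For all but finitely many levels $t'=\sigma^*(y)$, integrating \eqref{eq:sub} over $A\cap\{\sigma>t'\}$ gives
\begin{equation}\label{eq:flux}
\sum_{A\cap\{\sigma=t'\}}|\dot\sigma|\le k^2Y(y).
\end{equation}
The sum of $1/|\dot\sigma|$ over the same points equals $1/|(\sigma^*)'(y)|$. By the Cauchy--Schwarz inequality,
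\begin{equation}\label{eq:tal}
-(\sigma^*)'\le k^2N^{-2}\,Y\qquad\text{a.e. in }(0,|A|).
\end{equation}

\begin{lemma}\label{lem:cap}
Let $A$ be a cap of level $t$. Let $\beta$ be a constant with $\beta\ge k/N$ a.e.\ (for instance $\beta=1$), and assume $\beta|A|<\pi/2$. Then $\sigma^*(y)\le t\cos(\beta y)/\cos(\beta|A|)$ on $[0,|A|]$.
\end{lemma}

\begin{proof}
By \eqref{eq:tal}, $Y''+\beta^2Y\ge0$. So $Y'\sin\beta y-\beta Y\cos\beta y$ is non-decreasing, and $\beta Y\le\sigma^*\tan\beta y$. Using \eqref{eq:tal} again, $-(\sigma^*)'\le\beta\sigma^*\tan\beta y$. Thus $\sigma^*/\cos\beta y$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $A=\{\sigma>0\}$. Then $N\ge N_0$ a.e., with $N_0=1$ in general. If there is a cycle covering we may take $N_0=2$, since a cycle that crosses a level must cross it again. If $k|\Gamma|<N_0\pi/2$, Lemma \ref{lem:cap} with $t=0$ would give $\sigma\equiv0$. Hence $\mu>N_0\pi/(2\sqrt3)=\frac23N_0\mu_{\R^+}$.

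For optimality, fix $\lambda\in(0,1/3)$ and let $U$ solve \eqref{eq:NLS} with $U(0)=1$, $U'(0)=0$. Then $3|U'|^2=1-U^6-3\lambda(1-U^2)$, so $U$ decreases to $0$ and reaches it with non-zero slope. Cut $U$ where it first equals $\eps$, and attach there $n$ half-lines carrying decreasing soliton tails. The Kirchhoff condition reads $n\eps\sqrt{\lambda-\eps^4/3}=|U'|$, and for large $n$ it has a solution $\eps_n=O(1/n)$. The tails have total mass $O(n\eps_n^2)\to0$. So the masses of these positive solutions tend to
\[
\sqrt3\int_0^1\frac{t^2\,dt}{\sqrt{1-t^6-3\lambda(1-t^2)}},
\]
which tends to $\pi/(2\sqrt3)$ as $\lambda\to0$. Gluing two copies at their terminal points gives graphs with a cycle covering and doubles the mass.
\end{proof}

\subsection{Graphs with one half-line and short bridges}

\begin{proposition}\label{prop:short}
Let $\cG$ have exactly one half-line and no terminal point, and let $g$ be the length of its shortest cycle. If the bridges have total length at most $g/100$, in particular if there are none, then $\mu_*(\cG)\ge\mu_{\R^+}$.
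\end{proposition}

\begin{proof}
Suppose that $u$ is a positive solution with $|\Gamma|<3\pi/4$. On the half-line $[0,\infty)$ we must have $u'(0)<0$. Write $u(0)^2=\sqrt{3\lambda}\cos\alpha$ with $\alpha\in(0,\pi/2)$, and let $t=u(0)^3$. From $|u'|^2=\lambda u^2-u^6/3$ we find that $|\dot\sigma|=t\tan\alpha$ at the origin of the half-line, and that the half-line has length $\frac32(\frac\pi2-\alpha)$ in $\Gamma$. By the Kirchhoff condition $A=\{\sigma>t\}$ is non-empty. It lies in the core, so $|A|<\frac32\alpha$. Put $b=Y/\sigma^*$. Letting $t'\downarrow t$ in \eqref{eq:flux} and using the Kirchhoff condition again, we get
\begin{equation}\label{eq:goal}
\tan\alpha\le k^2\,b(|A|).
\end{equation}

Let $I=\{y:N(y)=1\}$. For a.e.\ $y\in I$, the only point $x$ at level $\sigma^*(y)$ disconnects $\cG$, so it lies on a bridge. The bounded set $\{u>u(x)\}$ contains a cycle, because $\cG$ has no terminal point. Hence $y\ge\sqrt3\,g\,u(x)^2$. Since $|dy|=\sqrt3\,u(x)^2|dx|$, we obtain $\int_Idy/y\le1/100$. In particular $|I\cap(0,y)|\le y/100$ for all $y$.

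With $n:=\frac14+\frac34\mathbf 1_I$, inequality \eqref{eq:tal} gives
\[
-(\log\sigma^*)'\le nb,\qquad 1\le b'\le1+nb^2 .
\]
Thus $(2\arctan\frac b2)'\le1+3\cdot\mathbf 1_I$, and since $y<3\pi/4$ we get $y\le b\le2\tan(0.515y)\le2.3y$. For $j=1,2$ it follows that
\[
\int_0^ynb^j\le\Big(\frac14+\frac34\cdot\frac{(j+1)\,2.3^j}{100}\Big)\int_0^yb^j\le\frac49\int_0^yb^j .
\]
The case $j=2$ gives $b\le y+\frac49\int_0^yb^2$, hence $b\le\frac32\tan\frac{2y}3$ by comparison. The case $j=1$ then gives $\max\sigma\le t/\cos\alpha$. Since $\lambda=t^{4/3}/(3\cos^2\alpha)$, we obtain $k^2\le\frac23$. Therefore $k^2b(|A|)\le\tan\frac{2|A|}3<\tan\alpha$, contradicting \eqref{eq:goal}.
\end{proof}

\section{A compactness argument and two energy barriers}\label{sec:cpt}

We use a variant of \cite[Prop.~4.1]{PSV} in which the mass constraint is relaxed to an inequality. Let $J$ be a sequentially weakly continuous functional on $H^1(\cG)$ with $J(tu)\ge J(u)$ for $t\ge1$. For $\eta>0$ set
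\[
\cA_\mu:=\{u\in H^1(\cG):\ \|u\|_2^2\le\mu,\ J(u)\ge\eta\}.
\]

\begin{lemma}\label{lem:trap}
Suppose that, for some $c_0>0$:
\begin{itemize}
\item[(1)] $\|u'\|_2^2\ge3c_0$ on $\cA_\mu$, and $E\ge c_0$ on $\cA_\mu\cap\{J=\eta\}$;
\item[(2)] $\inf_{\cA_\mu}E<c_0$;
\item[(3)] some minimizing sequence converges weakly, $u_n\rightharpoonup u$, with $\limsup\|u_n-u\|_2^2<\mu_\cG$.
\end{itemize}
Then $u$ is a local minimizer of mass $\mu$, and $J(u)>\eta$.
\end{lemma}

\begin{proof}
Clearly $u\in\cA_\mu$. By the Brezis--Lieb lemma and \eqref{eq:GN},
\[
E(u_n)=E(u)+E(u_n-u)+o(1)\ge E(u)+o(1).
\]
So $u$ minimizes $E$ on $\cA_\mu$, and $J(u)>\eta$ by (1) and (2). Finally $\frac d{dt}E(tu)|_{t=1}=6E(u)-2\|u'\|_2^2<0$, so the mass of $u$ cannot be less than $\mu$.
\end{proof}

We shall also use the elementary inequality $\|u\|_\infty^2\le2\|u\|_2\|u'\|_2$, valid on every non-compact graph.

\subsection{Minimizers localized on an edge}

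Let $\cB$ be a compact connected subgraph of one of the following types:
\begin{itemize}
\item[($e_1$)] $\cB$ meets the rest of $\cG$ at a single vertex, and the edges outside $\cB$ contribute at least $2$ to its degree;
\item[($e_2$)] $\cB$ is an edge with distinct endpoints, both of degree at least $3$;
\item[($e_3$)] $\cB$ is a loop at a vertex of degree at least $5$.
\end{itemize}
Set $\mu_\cB=\mu_{\R^+}$ in case ($e_1$) and $\mu_\cB=\mu_\R$ otherwise. Fix $r>0$ such that all edges outside $\cB$ have length at least $2r$, and such that the length $d$ of $\cB$ lies in $[r,1/r]$.

\begin{lemma}[Barrier around $\cB$]\label{lem:barrier}
There are $\eps\in(0,1/5]$ and $c_0>0$, depending only on $r$, such that conditions (1) and (3) of Lemma \ref{lem:trap} hold with $J(u)=\int_\cB u^2$ and $\eta=\mu_\cB-\eps$, for every $\mu\in(\eta,\mu_\cB)$.
\end{lemma}

\begin{proof}
It suffices to consider $u\ge0$ with $\|u\|_2^2\le\mu_\cB$ and $\omega:=\mu_\cB-J(u)\le1/5$. Put
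\[
m=\int_{\cG\setminus\cB}u^2\le\omega,\qquad h=\int_{\cG\setminus\cB}|u'|^2 .
\]
In case ($e_1$), let $v$ be the decreasing rearrangement of $u|_\cB$ on $[0,d]$, so that $\|v'\|_2^2\le\int_\cB|u'|^2$ (see \cite[Prop.~3.1]{AST1}), and let $a=v(d)^2$. In the other cases let $v=u|_\cB$, viewed on $[0,d]$, and $a=v(0)^2+v(d)^2$.

On any segment of length $r$ we have $\max u^2\le2\|u\|_2\|u'\|_2+\|u\|_2^2/r$, with the norms taken on the segment. We sum this over the segments of length $r$ that leave $\cB$, and we also apply it around every point outside $\cB$. By the assumptions on the degrees,
\begin{equation}\label{eq:stub}
\tfrac32a\le2\sqrt{mh}+m/r,\qquad\int_{\cG\setminus\cB}u^6\le8m^2h+2m^3/r^2 .
\end{equation}
Extend $v$ to $\R^+$ in case ($e_1$), and to $\R$ otherwise, by exponential tails with a common rate and total mass $\frac23m$. If $a=0$, extend it by zero instead. The Dirichlet integral of the tails is
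\[
\frac{3a^2}{8m}\le\frac16\big(2\sqrt h+\sqrt m/r\big)^2\le\frac34h+Cm,
\]
where $C$ denotes constants depending only on $r$. The extension has mass at most $\mu_\cB-\omega/3$. Hence \eqref{eq:GN} on $\R^+$ or on $\R$ gives
\[
\frac16\int_\cB u^6\le\frac12\Big(1-\frac\omega{3\mu_\cB}\Big)\int_\cB|u'|^2+\frac38h+Cm .
\]
Together with \eqref{eq:stub} and $m\le\omega\le1/5$, this yields
\begin{equation}\label{eq:coerc}
E(u,\cG)\ge\frac\omega{6\mu_\cB}\int_\cB|u'|^2+\frac h{16}-C\omega .
\end{equation}

We claim that, for some $\eps=\eps(r)\in(0,1/5]$, the condition $\omega=\eps$ implies $E(u,\cG)\ge\eps$. Otherwise there are functions $u_n$, possibly on different graphs but with $\cB$ of a fixed type, such that $E(u_n)<\omega_n\to0^+$. By \eqref{eq:coerc} and \eqref{eq:stub}, $\|v_n'\|_2$ is bounded and $h_n,a_n\to0$. Along a subsequence $d_n\to d>0$, and the $v_n$, rescaled to $[0,d]$, converge weakly in $H^1$ and uniformly. The limit, extended by zero to $\R^+$ or $\R$, is an $H^1$ function with mass $\mu_\cB$ and non-positive energy. It is thus a compactly supported ground state, which contradicts Lemma \ref{lem:sign}.

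On $\cA_\mu$ we also have $1\le J(u)\le2d\sqrt{\mu_\cB}\,\|u'\|_2$, so (1) follows. For $\mu<\mu_\cB$ we have $\mu_\cB-\mu\le\omega\le\eps$ on $\cA_\mu$, so minimizing sequences are bounded by \eqref{eq:coerc}. A weak limit has mass at least $\eta$, hence $\limsup\|u_n-u\|_2^2\le\eps<\mu_\cG$. This is (3).
\end{proof}

\begin{proposition}\label{prop:edge}
Let $\cB$ be a bounded terminal edge, or an edge of type ($e_2$) or ($e_3$). For every $\mu<\mu_\cB$ close enough to $\mu_\cB$, there is a local minimizer of mass $\mu$ with $\int_\cB u^2>\mu_\cB-1/5$.

The same holds, with $\mu_\cB=\mu_{\R^+}$, if $\cB$ is the union of a bridge $e$ and a bounded component $\mathcal C$ of $\cG\setminus e$, provided that the edges of $\mathcal C$ are short enough in terms of the other lengths.
\end{proposition}

\begin{proof}
A bounded terminal edge and the subgraph $e\cup\mathcal C$ are of type ($e_1$). By Lemmas \ref{lem:trap} and \ref{lem:barrier}, it suffices to find one function supported in $\cB$ with mass in $(\eta,\mu_\cB)$ and energy less than $c_0$. Indeed, such a function belongs to $\cA_\mu$ for all larger $\mu$.

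As in \cite{PSV}, let $\phi_\Lambda(x)=\sqrt\Lambda\cosh^{-1/2}(2\Lambda x/\sqrt3)$ and take $(\phi_\Lambda-\phi_\Lambda(x_0))^+$, with $x_0$ equal to half the length of the edge. Center it at the terminal point or at the midpoint of the edge, respectively. By exponential decay, as $\Lambda\to\infty$ its mass tends to $\mu_\cB$ from below and its energy tends to $0$.

For the last assertion, $r$, $\eps$ and $c_0$ can be kept fixed while $\mathcal C$ shrinks. Choose the function on $e$ as if $\mathcal C$ were a terminal point, and extend it to $\mathcal C$ by a constant. Its mass and energy change by $O(|\mathcal C|)$.
\end{proof}

\subsection{Graphs with a ground state at the critical mass}

\begin{proposition}\label{prop:four}
If $\cG$ has at least two half-lines, no terminal point, and $\mu_\cG<\mu_\R$, then property (a) of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
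Let $J(u)=\max_K|u|$. Take $u\ge0$ of mass at most $\mu_\cG$, and set $t_0=\min_Ku$, $t_1=J(u)$ and $\tilde u=\min\{u,t_0\}+(u-t_1)^+$. Then $0\le u-\tilde u\le t_1-t_0$ and $|\tilde u'|\le|u'|$. Since $\tilde u$ is constant on $K$, it is an $H^1$ function on the graph obtained by identifying all the vertices. That graph has a cycle covering, so its critical mass is $\mu_\R$. Hence
\[
\int u^6\le3\,\frac{\mu_\cG^2}{\mu_\R^2}\,\|u'\|_2^2+6(t_1-t_0)\int u^5 .
\]
Now $(t_1-t_0)^2\le t_1|K|^{1/2}\|u'\|_2$ and $\int u^5\le C\|u'\|_2^{3/2}$, so that
\[
E(u,\cG)\ge\Big[\frac12\Big(1-\frac{\mu_\cG^2}{\mu_\R^2}\Big)-C\sqrt{J(u)}\Big]\|u'\|_2^2 .
\]
Fix $\eta>0$ such that the bracket is positive for $J(u)\le\eta$. On $\cA_\mu$ we have $\eta^2\le2\sqrt{\mu_\cG}\,\|u'\|_2$. Thus condition (1) of Lemma \ref{lem:trap} holds, with $c_0$ independent of $\mu\le\mu_\cG$.

The graph belongs to case 4 of the introduction, so it has a ground state $\bar u$ of mass $\mu_\cG$ and zero energy. Necessarily $J(\bar u)>\eta$, and $\sqrt{\mu/\mu_\cG}\,\bar u$ gives (2) for $\mu$ close to $\mu_\cG$. For $\mu<\mu_\cG$, minimizing sequences are bounded by \eqref{eq:GN}, and (3) follows.
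\end{proof}

\section{Non-degeneracy up to the mass of the half-soliton}\label{sec:nondeg}

Let $u$ be a positive solution. Since $u$ vanishes at infinity, the problem
\[
-\psi''+\lambda\psi=\kappa u^4\psi,\qquad\psi\in H^1(\cG),
\]
with Kirchhoff conditions, has discrete spectrum $1=\kappa_1<\kappa_2\le\dots$, and $u$ is the first eigenfunction.

\begin{proposition}\label{prop:nondeg}
If $u$ has mass at most $\mu_{\R^+}$, then $\kappa_2>5$. Consequently, the linearization of \eqref{eq:NLS} at $u$ is an isomorphism from $H^1(\cG)$ to its dual, and
\[
Q_u(\psi)\ge\Big(1-\frac5{\kappa_2}\Big)\int_\cG|\psi'|^2+\lambda\psi^2\qquad\text{whenever }\int_\cG u^5\psi=0 .
\]
\end{proposition}

For the rest of the section we assume, by contradiction, that $|\Gamma|\le3\pi/4$ and $\kappa_2\le5$. Let $\psi$ be a second eigenfunction, and put $f=\psi/u$ and $w=\sigma^{4/3}$. On $\Gamma$ we have
\begin{equation}\label{eq:f}
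-\frac{d}{ds}(w\dot f)=\nu wf,\qquad\nu:=\frac{\kappa_2-1}3\in\Big(0,\frac43\Big],
\end{equation}
with Kirchhoff conditions, and $f$ changes sign. On a half-line, $\psi$ is either zero or asymptotic to a non-zero multiple of $e^{-\sqrt\lambda x}$. So $f$ extends continuously to the ends, where $w\dot f$ vanishes, and it is monotone near them. By analyticity, each edge splits into finitely many intervals on which $f$ is strictly monotone or identically zero.

We shall first show that each nodal domain of $f$ is longer than
\[
\ell_0:=1.095 .
\]
This is not yet a contradiction, because $2\ell_0<3\pi/4$. The missing length comes from the portion of $\Gamma$ along which $\sigma$ descends to an end. The function $\chi$ below keeps track of that portion.

\subsection{A weighted Poincar\'e inequality}

Let $\tau_0\in(\min f,0]$, let $D$ be a component of $\{f>\tau_0\}$, and put $F=f-\tau_0$ on $\overline D$. Testing \eqref{eq:f} with $F$ gives
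\begin{equation}\label{eq:unst}
0<\cI:=\int_Dw\dot F^2=\nu\int_DwfF\le\frac43\int_DwF^2 .
\end{equation}
For $0\le\tau\le\max F$ let
\[
D_\tau=\{F>\tau\},\qquad S(\tau)=\max\{\sigma(x):x\in\overline D,\ F(x)=\tau\}.
\]
For a.e.\ $\tau$ the level set is finite and $\dot F\neq0$ on it. We choose measurably a point $x_\tau$ at which $S(\tau)$ is attained, and write $w_\tau=w(x_\tau)$ and $\zeta_\tau=1/|\dot F(x_\tau)|$. Integrals in $\tau$ are over $(0,\max F)$ unless otherwise indicated. By the area formula,
\begin{equation}\label{eq:area}
\int\varphi(x_\tau)\,\zeta_\tau\,d\tau\le\int_D\varphi\qquad\text{for all measurable }\varphi\ge0 .
\end{equation}

We call a Borel function $\chi:D\to[0,1]$ a \emph{discount} if every $x$ with $\chi(x)>0$ can be joined to $\partial D$ by a path in $\overline D$ along which $\sigma\ge\sigma(x)$. Such a path meets every level of $F$ below $F(x)$, so
\begin{equation}\label{eq:disc}
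\chi(x)>0\quad\Longrightarrow\quad\sigma(x)\le S(\tau)\ \text{ for all }\tau\in[0,F(x)].
\end{equation}
Given a discount, let $\xi_\tau=1-\chi(x_\tau)$ and
\[
F_1(\tau)=\int_0^\tau\xi,\qquad F_2(\tau)=\tau-F_1(\tau),\qquad
\cI_1=\int\xi_\tau\frac{w_\tau}{\zeta_\tau}\,d\tau,\qquad\cI_2=\int(1-\xi_\tau)\frac{w_\tau}{\zeta_\tau}\,d\tau .
\]
By \eqref{eq:area}, $\cI_1+\cI_2\le\cI$. In the next lemma we use the function $P$ and the notion of admissible pair defined in Appendix \ref{app}.

\begin{lemma}\label{lem:poinc}
Let $\chi$ be a discount with $\int_D(1-\chi)\le Z<\pi/2$.
\begin{itemize}
\item[(i)] For $0\le\tau<\max F$, we have $\sigma\le S(\tau)/\cos Z$ on $D_\tau$, and $\int_{D_\tau}(1-\chi)\sigma\le S(\tau)\tan Z$. In particular $S(\tau)>0$.
\item[(ii)] If $(Z,\bar\nu)$ is admissible, then $\bar\nu\int_D(1-\chi)\,w\,F_1(F)^2\le\cI_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z(\tau)=\int_{D_\tau}(1-\chi)$ and $V(\tau)=\int_{D_\tau}(1-\chi)w$. Since $\sigma\le S(\tau)$ on $\partial D_\tau$, the set $A=D_\tau\cap\{\sigma>S(\tau)\}$ is empty or a cap of level $S(\tau)$. By \eqref{eq:disc}, $\chi=0$ on $A$, so $|A|\le z(\tau)\le Z$. We apply Lemma \ref{lem:cap} with $\beta=1$ on $A$, and use $\sigma\le S(\tau)$ on $D_\tau\setminus A$. As $\tan'\ge1$ and $P'\ge1$, this gives (i) and also
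\begin{equation}\label{eq:V}
V(\tau)\le S(\tau)^{4/3}P(z(\tau)).
\end{equation}

Let $q$ be given by Lemma \ref{lem:q} for the pair $(Z,\bar\nu)$. Below, $q$, $q'$ and $P$ are evaluated at $z(\tau)$. The function $R=V(q-\bar\nu)$ is non-negative and non-increasing in $\tau$. For a.e.\ $\tau$ we have $-V'\ge\xi_\tau\zeta_\tau w_\tau$ and $-z'\ge\xi_\tau\zeta_\tau$. Moreover $y:=V/w_\tau\le P$ by \eqref{eq:V}, so
\[
q-\bar\nu+yq'\ge\frac yP\,(q-\bar\nu+Pq')=yPq^2\ge y^2q^2 .
\]
Therefore $-R'\ge\xi_\tau\zeta_\tau V^2q^2/w_\tau$ a.e. Since $R(\tau)\ge\int_\tau^{\max F}(-R')$, Fubini's theorem gives $\int2F_1\xi R\ge\int F_1^2(-R')$. By the layer-cake formula,
\begin{align*}
\bar\nu\int_D(1-\chi)wF_1(F)^2&=\bar\nu\int2F_1\xi V\,d\tau=\int2F_1\xi\,(Vq-R)\,d\tau\\
&\le\int\xi_\tau\Big(2F_1Vq-(F_1Vq)^2\frac{\zeta_\tau}{w_\tau}\Big)d\tau\le\int\xi_\tau\frac{w_\tau}{\zeta_\tau}\,d\tau .\qedhere
\end{align*}
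\end{proof}

\subsection{Proof of Proposition \ref{prop:nondeg}}

\textbf{Step 1)} \emph{Choice of $D$.} By Lemma \ref{lem:adm}, $(\ell_0,\bar\nu)$ is admissible for some $\bar\nu>4/3$. If a component of $\{f>0\}$ had length at most $\ell_0$, Lemma \ref{lem:poinc}(ii) with $\chi=0$ would contradict \eqref{eq:unst}. The same applies to $-f$. As $3\ell_0>|\Gamma|$, the sets $\{f>0\}$ and $\{f<0\}$ are connected and longer than $\ell_0$.

Fix an end $o$. Changing the sign of $f$ if necessary, we assume $f(o)\ge0$. Choose $\tau_0<0$ with $|\{f\le\tau_0\}|=\ell_0$. By \eqref{eq:unst}, every component of $\{f>\tau_0\}$ meets $\{f>0\}$. Hence $D=\{f>\tau_0\}$ is connected. It contains $o$, and
\[
|D|\le3\pi/4-\ell_0<1.2612 .
\]
From now on we use only \eqref{eq:sub} and \eqref{eq:f}, which are homogeneous in $\sigma$ and $w$. We may therefore multiply $\sigma$ by a constant so that $S(0)=\max_{\partial D}\sigma=1$.

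\medskip\noindent
\textbf{Step 2)} \emph{Choice of the discount.} Let $W=\int_\Gamma\sigma$ and $\delta=\min\{1/W,1/2\}$. By \eqref{eq:flux}, $|\dot\sigma|\le W$. Take a simple path that starts at a point of $\partial D$ where $\sigma=1$ and runs in $D$ to $o$. For each $t\in(0,1)$, mark the first point of the path at which $\sigma=t$. Let $\chi=\delta|\dot\sigma|$ at the marked points and $\chi=0$ elsewhere. Then $\chi$ is a discount, and
\begin{equation}\label{eq:chi}
\int_D\chi\,\varphi(\sigma)=\delta\int_0^1\varphi(t)\,dt\qquad\text{for all Borel }\varphi\ge0 .
\end{equation}
In particular, Lemma \ref{lem:poinc} applies with $Z:=1.2612-\delta$.

The set $(\Gamma\setminus D)\cap\{\sigma>1\}$ is empty or a cap of level $1$. As in the proof of Lemma \ref{lem:poinc}(i), it follows that $\int_{\Gamma\setminus D}\sigma\le\tan\ell_0<1.941$. Let $X=\int_D(1-\chi)\sigma$. Then $W\le1.941+X+\delta/2$, and $X\le\tan Z$ by Lemma \ref{lem:poinc}(i). Hence
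\begin{equation}\label{eq:X}
1-1.941\,\delta-\tfrac12\delta^2\le\delta X\le\delta\tan Z ;
\end{equation}
if $\delta=1/2$, the first inequality holds because its left-hand side is negative. By Lemma \ref{lem:num}(i), $\delta>0.278$, so that $Z<0.9832$.

\medskip\noindent
\textbf{Step 3)} \emph{Three estimates.} By Lemmas \ref{lem:poinc}(ii) and \ref{lem:adm},
\begin{equation}\label{eq:I}
\int_D(1-\chi)wF_1(F)^2\le\frac{\cI_1}{\nu(Z)},\qquad\nu(Z):=\frac{2\ell_0^2}{Z^2}-\frac23 .
\end{equation}
Let $m(\tau)=\inf_{[0,\tau]}S\le1$. On $D$ we write $m$ for $m(F)$, and we set $\rho=(\sigma/m)^{1/3}$. By Lemma \ref{lem:poinc}(i), we have $m>0$ and $\rho\le\cos^{-1/3}Z$ a.e.\ in $D$.

For $\tau'\le\tau$ we have $\sigma(x_{\tau'})\ge m(\tau)$. So the Cauchy--Schwarz inequality, \eqref{eq:area} and \eqref{eq:chi} give
\[
F_2(\tau)^2\le\cI_2\int_0^\tau\chi(x_{\tau'})\frac{\zeta_{\tau'}}{w_{\tau'}}\,d\tau'\le\cI_2\,\delta\int_{m(\tau)}^1t^{-4/3}dt=3\delta\,\cI_2\,\big(m(\tau)^{-1/3}-1\big).
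\]
Therefore
\begin{equation}\label{eq:II}
\int_D(1-\chi)wF_2(F)^2\le\cI_2\,\delta\int_D(1-\chi)\big(3\sigma\rho-3\sigma^{4/3}\big).
\end{equation}

Similarly, $F(x)^2\le\cI\int_0^{F(x)}\zeta_\tau/w_\tau\,d\tau$. By \eqref{eq:disc} and \eqref{eq:chi}, $\int_{D_\tau}\chi w\le\frac37\delta\,m(\tau)^{7/3}$. Using Fubini's theorem, then \eqref{eq:area} with $\rho(x_\tau)\ge1$, and finally $\int_D\chi\sigma=\delta/2$, we find
\begin{equation}\label{eq:III}
\begin{split}
\int_D\chi wF^2&\le\frac37\,\delta\,\cI\int m(\tau)^{7/3}\frac{\zeta_\tau}{w_\tau}\,d\tau\le\frac37\,\delta\,\cI\int_{\{\rho\ge1\}}\sigma\rho^{-7}\\
&\le\cI\Big(\frac37\,\delta\int_{\{\rho\ge1\}}(1-\chi)\sigma\rho^{-7}+\frac3{14}\delta^2\Big).
\end{split}
\end{equation}

\medskip\noindent
\textbf{Step 4)} \emph{Conclusion.} Since $F=F_1(F)+F_2(F)$, we can combine \eqref{eq:I} and \eqref{eq:II} by Minkowski's inequality and the bound $(\sqrt{a_1\cI_1}+\sqrt{a_2\cI_2})^2\le(a_1+a_2)\cI$. Adding \eqref{eq:III}, we get
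\[
\frac1\cI\int_DwF^2\le\frac1{\nu(Z)}+\frac3{14}\delta^2+\delta\int_D(1-\chi)\Big[\Big(3\rho+\frac37\rho^{-7}\mathbf 1_{\{\rho\ge1\}}\Big)\sigma-3\sigma^{4/3}\Big].
\]
By Lemma \ref{lem:num}(ii) the coefficient of $\sigma$ is at most $3.761$, and $3\sigma^{4/3}\ge4\sigma-1$ by convexity. So the last integral is at most $Z-0.239X$. By \eqref{eq:X},
\[
\frac1\cI\int_DwF^2\le\Psi(\delta):=\frac1{\nu(Z)}+\delta Z-0.239\Big(1-1.941\,\delta-\frac{\delta^2}2\Big)+\frac3{14}\delta^2 .
\]
Lemma \ref{lem:num}(iii) gives $\Psi(\delta)<3/4$, which contradicts \eqref{eq:unst}. Hence $\kappa_2>5$. The other assertions follow from the Fredholm alternative and the variational characterization of $\kappa_2$.\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:range}}\label{sec:proofs}

\subsection{The range of masses}

We need a compactness property, obtained by a standard blow-up argument (see \cite{CDGJT} for a general analysis on graphs).

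\begin{lemma}\label{lem:comp}
Let $\mu<\mu_{\R^+}$ and $\lambda_0>0$. The set of positive solutions $(\lambda,u)$ with $\lambda\ge\lambda_0$ and mass at most $\mu$ is compact in $\R\times H^1(\cG)$.
\end{lemma}

\begin{proof}
Take a sequence in this set and let $M_n=\max u_n$, so that $\lambda_0\le\lambda_n\le M_n^4$. Suppose $M_n\to\infty$. Dilate $\cG$ by the factor $M_n^2$ and divide $u_n$ by $M_n$. This preserves the mass and gives solutions with maximum $1$ and multiplier in $(0,1]$, hence bounded in $C^2$ on every edge. Seen from a maximum point, a subsequence converges locally in $C^1$ to a non-negative solution on a star graph (possibly $\R$ or $\R^+$), with maximum $1$ and mass at most $\mu$. The limit lies in $L^2\cap L^\infty$, hence in $H^1$ by the equation, and it is positive as in Lemma \ref{lem:sign}. This contradicts Lemma \ref{lem:star}.

So $M_n$ and $\lambda_n$ are bounded. On each half-line $u_n$ is a decreasing soliton tail, since its mass there is less than $\mu_{\R^+}$. Thus $u_n+|u_n'|\le Ce^{-\sqrt{\lambda_0}x}$ there. It follows that a subsequence converges in $H^1$ to a non-negative solution with maximum at least $\lambda_0^{1/4}$, which is therefore positive.
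\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Fix $\mu<\mu_{\R^+}$, and let $(\lambda_0,u_0)$ be a positive solution of mass at most $\mu$. By Proposition \ref{prop:nondeg} and the implicit function theorem, the nearby solutions form an analytic curve $\lambda\mapsto u_\lambda$. They are positive: testing \eqref{eq:NLS} with $u_\lambda^-$ shows that $u_\lambda^-=0$ as soon as $\|u_\lambda^-\|_\infty^4<\lambda$.

Let $M(\lambda)=\|u_\lambda\|_2^2$. By Lemma \ref{lem:comp} and Proposition \ref{prop:nondeg}, the curve can be continued to the right as long as $M\le\mu$, and this inequality cannot hold for all $\lambda\ge\lambda_0$. So there is $\lambda_1\ge\lambda_0$ such that the curve is defined beyond $\lambda_1$, $M\le\mu$ on $[\lambda_0,\lambda_1]$, and $M>\mu$ at points arbitrarily close to $\lambda_1$ on the right. In particular, the analytic function $M$ is not constant. Put
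\[
\cS_\lambda(v)=E(v,\cG)+\frac\lambda2\big(\|v\|_2^2-\mu\big),\qquad d(\lambda)=\cS_\lambda(u_\lambda).
\]
Then $d'=(M-\mu)/2$, and $\cS_\lambda=E$ on $H^1_\mu(\cG)$ for every $\lambda$.

\emph{Existence for $\mu>\mu_*(\cG)$.} Choose $u_0$ of mass less than $\mu$. Then $\lambda_1>\lambda_0$, and by analyticity $M-\mu$ changes sign from negative to positive at $\lambda_1$. So $d$ has a strict local minimum there. Let $v\in H^1_\mu(\cG)$ be close to $u_{\lambda_1}$, and define
\[
\lambda=\frac1\mu\int_\cG\big(v^6-|v'|^2\big),\qquad\varphi=v-u_\lambda .
\]
Then $\lambda$ is close to $\lambda_1$ and $\varphi$ is small in $H^1$. Expanding the identity $\cS_\lambda'(v)v=0$ around $u_\lambda$ gives $\int u_\lambda^5\varphi=O(\|\varphi\|_{H^1}^2)$. The coercivity in Proposition \ref{prop:nondeg} is uniform for $\lambda$ near $\lambda_1$, by continuity. Hence
\[
E(v,\cG)=\cS_\lambda(v)=d(\lambda)+\tfrac12Q_{u_\lambda}(\varphi)+O(\|\varphi\|_{H^1}^3)\ge d(\lambda)+c\|\varphi\|_{H^1}^2\ge d(\lambda_1)=E(u_{\lambda_1},\cG).
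\]
Equality forces $\varphi=0$ and $\lambda=\lambda_1$. So $u_{\lambda_1}$ is a strict local minimizer of mass $\mu$.

\emph{Non-existence for $\mu\le\mu_*(\cG)$.} By Lemma \ref{lem:sign}, we only have to consider a positive solution $u_0$ of mass $\mu=\mu_*(\cG)$. Along its curve $M\ge\mu$, and $M$ is analytic and not constant. So $d(\lambda)<d(\lambda_0)$ for $\lambda<\lambda_0$ close to $\lambda_0$. The functions $v_\lambda=\sqrt{\mu/M(\lambda)}\,u_\lambda$ belong to $H^1_\mu(\cG)$ and tend to $u_0$ as $\lambda\uparrow\lambda_0$. Since $t\mapsto\cS_\lambda(tu_\lambda)$ is maximal at $t=1$,
\[
E(v_\lambda,\cG)=\cS_\lambda(v_\lambda)\le d(\lambda)<d(\lambda_0)=E(u_0,\cG).
\]
Thus $u_0$ is not a local minimizer.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{lem:sign}. By Lemma \ref{lem:star}, all three properties fail on star graphs and on the single bubble. Let $\cG$ be any other graph.

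\emph{$\cG$ has a terminal point.} Since $\cG\neq\R^+$, it has a bounded terminal edge. As $\mu_\cG=\mu_{\R^+}$, Proposition \ref{prop:edge} gives (a).

\emph{$\cG$ has at least two half-lines and no terminal point.} If $\mu_\cG<\mu_\R$, Proposition \ref{prop:four} gives (a). Let $\mu_\cG=\mu_\R$. Since $\cG$ is not a star graph, it has a bounded edge. If some bounded edge is not a loop, it is of type ($e_2$). Otherwise $\cG$ has only one vertex. Its degree is at least $5$, because $\cG$ is not the single bubble, so every loop is of type ($e_3$). In both cases Proposition \ref{prop:edge} gives (a).

This proves (i), and also the equivalence of (a), (b) and (c) for the graphs considered there.

\emph{$\cG$ has exactly one half-line and no terminal point.} Here $\mu_\cG=\mu_{\R^+}$, so (c) implies (a) by Theorem \ref{thm:range}. The two negative statements in (ii) follow from Proposition \ref{prop:short}. If $e$ is a bridge, then $\cG\setminus e$ has a bounded component. When the edges of that component are short enough, Proposition \ref{prop:edge} gives (a).
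\end{proof}

\appendix

\section{The model equation}\label{app}

\subsection{Admissible pairs}

For $0\le z<\pi/2$ let
\[
P(z)=\int_0^z\Big(\frac{\cos y}{\cos z}\Big)^{4/3}dy,\qquad\text{so that}\quad P'=1+\tfrac43P\tan z .
\]
For $\nu>0$ let $\Phi_\nu$ solve
\[
-(\cos^{4/3}z\ \Phi')'=\nu\cos^{4/3}z\ \Phi,\qquad\Phi(0)=1,\quad\Phi'(0)=0 .
\]
We say that $(Z,\nu)$ is \emph{admissible} if $0<Z<\pi/2$ and $\Phi_\nu>0$ on $[0,Z]$.

\begin{lemma}\label{lem:q}
If $(Z,\nu)$ is admissible, there is an increasing function $q\in C([0,Z])\cap C^1((0,Z])$ with $q(0)=\nu$ and $q-\nu+Pq'=P^2q^2$.
\end{lemma}

\begin{proof}
Let $\Phi=\Phi_\nu$, which is strictly decreasing on $[0,Z]$, and set
\[
q(z)=-\frac{\Phi'(z)}{P(z)\Phi(z)}=\nu\,\frac{\int_0^z\Phi\cos^{4/3}}{\Phi(z)\int_0^z\cos^{4/3}} .
\]
The equation for $q$ follows by differentiation. The second expression shows that $q>\nu=q(0^+)$, so $q'>0$ at points arbitrarily close to $0$. At any zero of $q'$ in $(0,Z]$, the equation gives $q''=2P'q^2>0$. Hence $q'$ remains positive.
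\end{proof}

\begin{lemma}\label{lem:adm}
The pair $(\ell_0,\nu)$ is admissible for some $\nu>4/3$. For $0<Z\le\ell_0$, the pair $(Z,\nu(Z))$ is admissible, where $\nu(Z)=2\ell_0^2/Z^2-2/3$.
\end{lemma}

\begin{proof}
Direct substitution shows that
\[
\Phi_{4/3}(z)=1-\frac{2\sin z}{3\cos^{1/3}z}\int_0^z\cos^{-2/3}y\,dy ,
\]
which is decreasing. At $z=\ell_0$ the fraction is less than $0.769$. The integrand has non-negative Taylor coefficients, so Simpson's rule overestimates the integral. At the nodes $j\ell_0/4$, $j=0,\dots,4$, the integrand is at most
\[
1,\quad1.0257,\quad1.1112,\quad1.2916,\quad1.6830,
\]
so the integral is less than $1.294$. Since $0.769\cdot1.294<1$, the pair $(\ell_0,4/3)$ is admissible. The first assertion follows by continuity in $\nu$.

The function $g=\cos^{2/3}z\ \Phi_\nu$ solves $g''+(\nu+\frac23+\frac29\tan^2z)g=0$ with $g(0)=1$, $g'(0)=0$. For $\nu=\nu(Z)$, put $\theta=Z/\ell_0\le1$ and $z=\theta y$. In the variable $y$ the coefficient of $g$ becomes $2+\frac29\theta^2\tan^2(\theta y)$, which is at most $2+\frac29\tan^2y$. Sturm's comparison with the case $\nu=4/3$ gives the second assertion.
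\end{proof}

\subsection{Numerical inequalities}

\begin{lemma}\label{lem:num}
Let $Z=1.2612-\delta$, and let $\Psi$ be as in Section \ref{sec:nondeg}.
\begin{itemize}
\item[(i)] If $0<\delta\le0.278$, then $\delta\,(1.941+\tan Z+\delta/2)<1$.
\item[(ii)] If $1\le\rho\le\cos^{-1/3}(0.9832)$, then $3\rho+\frac37\rho^{-7}\le3.761$.
\item[(iii)] If $0.278\le\delta\le1/2$, then $\Psi(\delta)<3/4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In this range $\frac12\sin2Z>0.29>\delta$, so $\delta\tan Z$ is increasing in $\delta$. It remains to check $\delta=0.278$. There $\tan Z<1.502$, and $0.278\cdot3.582<0.996$.

(ii) The function is increasing for $\rho\ge1$, and $\cos^{-1/3}(0.9832)<1.2174$. At $\rho=1.2174$ its value is less than $3.6522+0.1083$.

(iii) With $a=2\ell_0^2=2.39805$ we have $1/\nu(Z)=\sum_{j\ge0}(2/3)^jZ^{2j+2}/a^{j+1}$. For $Z\ge0.7612$, its second derivative is at least $2/a+8Z^2/a^2>1.6$. The other terms of $\Psi$ have second derivative $-2+0.239+\frac37>-1.4$. So $\Psi$ is convex, and it suffices to check the endpoints. Term by term,
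\begin{align*}
\Psi(0.278)&\le0.5513+0.2734-0.1007+0.0166<0.741,\\
\Psi(0.5)&\le0.2881+0.3806+0.0229+0.0536<0.746 .\qedhere
\end{align*}
\end{proof}

\end{document}
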